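\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Optimal extension of pluricanonical forms in unpolarized families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent Let $p:\cX\to\DD$ be a proper holomorphic submersion onto the unit disk, whose fibers $X_t$ are connected K\"ahler manifolds of dimension $n$, and put $X:=X_0$. Any family with K\"ahler central fiber is of this type after the disk is shrunk. The total space $\cX$ is \emph{not} assumed to be K\"ahler. We identify $K_\cX$ with $K_{\cX/\DD}$ by means of $dt$, and for $m\geq1$ and $k\geq0$ we set
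\[
\cF_k:=mK_\cX\otimes\cO_\cX/t^{k+1}\cO_\cX .
\]

Cao and P\u aun \cite[Theorem 1.1]{CP} proved that a section of $\cF_k$ lifts to $\cF_{k+1}$ when its obstruction satisfies an $L^2$ condition. Hu and Liu \cite{HL} have recently removed this condition. Neither result gives a bound for the extension, and the Ohsawa--Takegoshi theorem does not apply, since it needs a K\"ahler metric on $\cX$. In fact no bound with a universal constant can hold unless a weight is introduced.

In this article we find such a weight and prove the optimal estimate. The weight is cohomological. Let $\theta:H^{1,1}(X_t)\to H^{0,2}(X_t)$ be the contraction with the Kodaira--Spencer class of $\partial/\partial t$, and define
\begin{equation}\label{delta}
\delta(t):=\inf_a\ \binom n2\,\frac{\int_{X_t}\theta a\wedge\ol{\theta a}\wedge a^{n-2}}{\int_{X_t}a^n},
\end{equation}
where $a$ runs over the K\"ahler classes of $X_t$. For $n=1$ we put $\delta=0$. The function $\delta$ is non-negative and upper semi-continuous, and it vanishes if $\cX$ is K\"ahler.

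We call a smooth real function $\phi$ on $\DD$ \emph{admissible} if $\partial^2\phi/\partial t\partial\bar t\geq\delta$. Such functions always exist. For a section $S$ of $mK_\cX$ we write
\[
\|S\|_t:=\int_{X_t}|S|^{2/m},
\]
and $d\lambda$ denotes the Lebesgue measure. Our main result is as follows.

\begin{thm}\label{MT}
Let $\phi$ be admissible and let $s$ be any section of $\cF_k$. There exist $S_0,\dots,S_k\in H^0(\cX,mK_\cX)$ such that $s\equiv\sum_jt^jS_j$ modulo $t^{k+1}$ and
\begin{equation}\label{main}
\int_\DD\|t^jS_j\|_t\,e^{-\phi}d\lambda\leq\frac{\pi m}{m+j}\,\|S_j\|_0\,e^{-\phi(0)},\qquad j=0,\dots,k.
\end{equation}
\end{thm}

Near the central fiber there is an explicit admissible weight. For $\alpha\in H^2(\cX,\mathbb R)$, let $\alpha_t$ be the $(1,1)$-component of $\alpha|_{X_t}$. If $\alpha|_X$ is a K\"ahler class, then so is $\alpha_t$ for small $t$.

\begin{cor}\label{vol}
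Assume that $\alpha_t$ is a K\"ahler class for all $t\in\DD$, and let $V(t):=\int_{X_t}\alpha_t^n$. Then $-\frac12\log V$ is admissible. In particular, every $s\in H^0(X,mK_X)$ has a holomorphic extension $S$ to $\cX$ with
\begin{equation}\label{sqrt}
\frac1\pi\int_\DD\sqrt{V(t)}\,\|S\|_t\,d\lambda\leq\sqrt{V(0)}\int_X|s|^{2/m}.
\end{equation}
\end{cor}

These statements are sharp. For twistor families of tori, $\delta>0$ and \eqref{main} is an equality for all $m$ and $j$. One cannot replace $\delta$ by $c\delta$ with $c<1$, nor $\sqrt V$ by $V^c$ with $c<1/2$; see subsection \ref{sharp}.

\medskip
We also have a twisted version, for metrics induced by sections as in \cite[Theorem 1.2]{CP}. Here the section defining the metric is given on all of $\cX$.

\begin{thm}\label{OT}
Let $L$ be a line bundle on $\cX$, and let $\tau\in H^0(\cX,NL)$, where $N\geq1$ and $\tau|_X\not\equiv0$. Put $\varphi_L:=\frac1N\log|\tau|^2$. Let $\phi$ be admissible and $\nu\geq0$. Then every $u\in H^0(X,K_X+L)$ with $\int_X|u|^2e^{-\varphi_L}<\infty$ has a holomorphic extension $U$ to $\cX$ such that
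\[
\int_\DD|t|^{2\nu}e^{-\phi}\Big(\int_{X_t}|U|^2e^{-\varphi_L}\Big)d\lambda\leq\frac{\pi\,e^{-\phi(0)}}{1+\nu}\int_X|u|^2e^{-\varphi_L}.
\]
\end{thm}

Let us compare with earlier work. Siu \cite{Siu} proved the invariance of plurigenera for projective families and conjectured it in the K\"ahler case, where the first results are due to Levine \cite{Lev}. Li--P\u aun--Wang--Zhou \cite{LPWZ} proved the conjecture when $\cX$ is K\"ahler, and Hu--Liu \cite{HL} proved it when only the fibers are. The optimal constant in the Ohsawa--Takegoshi theorem is due to B\l ocki \cite{Blo} and Guan--Zhou \cite{GZ}. For its K\"ahler and $L^{2/m}$ versions, which give the case $\delta=0$ of our estimates when $\cX$ is K\"ahler, see \cite{Cao,HPS,ZZ}.

What is new here is the estimate in the absence of a polarization. The proof of Theorem \ref{MT} starts from an extension without bounds, which we take from \cite{HL}; that paper relies on the K\"ahler minimal model program and abundance. Theorem \ref{OT} is independent of these results.

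\medskip
The main step of the proof is the following replacement for Griffiths' positivity theorem.

\begin{thm}\label{curv}
The curvature of the $L^2$ metric on $p_*K_{\cX/\DD}$ satisfies
\[
\langle\Theta_{t\bar t}u,u\rangle\geq-\delta(t)\int_{X_t}|u|^2\qquad\text{for all }u\in H^0(X_t,K_{X_t}).
\]
\end{thm}

The negative part of the curvature is bounded by an integral of $|\theta a|^2$ against the measure $|u|^2$, and this integral depends on a K\"ahler metric. We choose the metric after $u$, by Yau's theorem, so that the integral becomes an intersection number. This use of Yau's theorem follows Demailly's proof of the Khovanskii--Teissier inequalities \cite{Dem}. Being cohomological, the bound survives on all cyclic covers of $\cX$, however singular their branch divisors are. We conclude with the extension theorem in one variable and the iteration of Berndtsson--P\u aun \cite{BP10}.

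\medskip
The last section contains two further results.

\smallskip
\noindent$\bullet$ In \eqref{delta} one may replace $X_t$ by the general fiber of its Iitaka fibration (Theorem \ref{iit}). In particular no weight is needed if $\kappa(X)\geq n-1$.

\smallskip
\noindent$\bullet$ The positivity theorems for $p_*(mK_{\cX/C})$ extend to unpolarized families, with a sharp error term.

\begin{thm}\label{global}
Let $p:\cX\to C$ be a proper submersion with connected K\"ahler fibers over a compact Riemann surface of genus $g$. Let $X$ be a fiber and put $\Delta:=\frac1\pi\int_C\delta\,d\lambda$. Then
\[
\deg p_*(mK_{\cX/C})\geq-m\,\Delta\,h^0(X,mK_X).
\]
If $\Delta<2g-2$, then $\kappa(\cX)=\kappa(X)+1$. This can fail if $\Delta=2g-2$.
\end{thm}

Two questions are left open. We do not prove Theorem \ref{OT} for arbitrary semi-positive singular metrics, and we do not treat central fibers that are only bimeromorphic to a K\"ahler manifold.

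\section{The Hodge bundle of an unpolarized family}

\subsection{The Gauss--Manin connection}
The following facts need only the fibers to be K\"ahler, cf. \cite[Chapters 9 and 10]{Voi}. The spaces $H^{r,s}(X_t)$ form smooth sub-bundles of the flat cohomology bundles, and the Hodge filtration is holomorphic. The Gauss--Manin connection $\nabla$ satisfies
\[
\nabla_t=D+\theta,\qquad D:H^{r,s}\to H^{r,s},\qquad\theta:H^{r,s}\to H^{r-1,s+1}.
\]
The operator $\theta$ is the contraction with the Kodaira--Spencer class, and it is a derivation of the cohomology ring.

A K\"ahler class of one fiber belongs to a continuous family of K\"ahler classes on the nearby fibers. Hence $\delta$ is upper semi-continuous. We obtain admissible functions by solving the Poisson equation for a smooth majorant of $\delta$. The measure $\delta\,d\lambda$ does not depend on the coordinate $t$, so neither does admissibility.

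On $H^n(X_t,\CC)$ consider the flat Hermitian form $h(x,y):=i^{n^2}\int x\wedge\bar y$. The Hodge decomposition is orthogonal for $h$, and $h$ restricts to the $L^2$ metric on $H^{n,0}$, whose Chern connection has $(1,0)$-part $D$. For a holomorphic section $u$ of $H^{n,0}$ we have
\[
\partial_t\partial_{\bar t}\,h(u,u)=h(\nabla_tu,\nabla_tu)=h(Du,Du)+h(\theta u,\theta u).
\]
This gives Griffiths' formula
\begin{equation}\label{grif}
\langle\Theta_{t\bar t}u,u\rangle=-h(\theta u,\theta u).
\end{equation}

\subsection{Proof of Theorem \ref{curv}}
If $n=1$, then $h$ is negative on $H^{0,1}$ and we are done. Let $n\geq2$. We fix a fiber $X_t$, a holomorphic $n$-form $u$ and a K\"ahler class $a$. We represent $\theta a$ by an anti-holomorphic $2$-form $\beta$.

The Lefschetz decomposition gives
\[
\theta u=\eta+a\wedge\gamma,\qquad a\wedge\eta=0,
\]
where $\gamma$ is a holomorphic $(n-2)$-form. The two terms are $h$-orthogonal, and $h(\eta,\eta)\leq0$ by the Hodge--Riemann relations. Hence
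\begin{equation}\label{A}
h(\theta u,\theta u)\leq A:=i^{n^2}\int a^2\wedge\gamma\wedge\bar\gamma .
\end{equation}
We apply $\theta$ to the identity $a\wedge u=0$ and find $a^2\wedge\gamma=a\wedge\theta u=-\beta\wedge u$ in cohomology. Therefore
\begin{equation}\label{A2}
A=-i^{n^2}\int\beta\wedge u\wedge\bar\gamma .
\end{equation}

So far no metric has been chosen. Let $\omega\in a$ be a K\"ahler form and put $dV:=\omega^n/n!$. At a given point write $\omega=i\sum dz_j\wedge d\bar z_j$, and let $|\cdot|_\omega$ be the Euclidean norm of the coefficients of a form in the basis $dz_I\wedge d\bar z_J$. Since $i^{n^2}=i^{(n-2)^2}$, we have
\begin{equation}\label{norms}
i^{n^2}\omega^2\wedge\gamma\wedge\bar\gamma=2|\gamma|_\omega^2\,dV,\qquad
\beta\wedge\bar\beta\wedge\omega^{n-2}=(n-2)!\,|\beta|_\omega^2\,dV .
\end{equation}
The integrand in \eqref{A2} is bounded by $|\beta|_\omega|u|_\omega|\gamma|_\omega\,dV$. The Cauchy--Schwarz inequality and \eqref{norms} give $A^2\leq\frac A2\int|\beta|_\omega^2|u|_\omega^2\,dV$, that is,
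\begin{equation}\label{A3}
A\leq\frac12\int|\beta|_\omega^2\,|u|_\omega^2\,dV .
\end{equation}

Let $\mu$ be a smooth positive volume form of mass one, and let $\ep>0$. By Yau's theorem \cite{Yau}, we can choose $\omega\in a$ such that $dV$ is a constant multiple of $i^{n^2}u\wedge\bar u+\ep\mu$. For this metric,
\[
|u|_\omega^2\leq\frac{n!\,\big(h(u,u)+\ep\big)}{\int a^n}
\]
at every point. By \eqref{A3} and \eqref{norms} we obtain
\[
A\leq\binom n2\,\frac{\int\beta\wedge\bar\beta\wedge a^{n-2}}{\int a^n}\,\big(h(u,u)+\ep\big).
\]
We let $\ep\to0$, use \eqref{grif} and \eqref{A}, and take the infimum over $a$. \qed

\subsection{Generically finite covers}

\begin{lemma}\label{cover}
Let $\Omega\subset\DD$ be open, and let $\pi:\cY\to p^{-1}(\Omega)$ be a holomorphic map such that $q:=p\circ\pi$ is a proper submersion with $n$-dimensional K\"ahler fibers $Y_t$. Assume that each connected component of $Y_t$ maps onto $X_t$. If $\phi$ is admissible, then the metric $e^{-\phi}\int_{Y_t}|w|^2$ on $q_*K_{\cY/\Omega}$ has semi-positive curvature.
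\end{lemma}

\begin{proof}
The statement is local on $\Omega$, so we may assume that the $Y_t$ are connected. Let $a$ and $b$ be K\"ahler classes on $X_t$ and $Y_t$, respectively. The class $\pi^*a+\ep b$ is K\"ahler for all $\ep>0$, and $\theta\pi^*a=\pi^*\theta a$. As $\ep\to0$, the quotient in \eqref{delta} for $\pi^*a+\ep b$ tends to the quotient for $a$, because the degree of $\pi$ cancels. Thus the function \eqref{delta} of the family $q$ is at most that of $p$, and we apply Theorem \ref{curv} to $q$.
\end{proof}

\subsection{The volume as a weight}
For Ricci-flat fibers, the logarithm of the volume on the relative K\"ahler cone was considered in \cite{Mag}. We need the following property, which holds for arbitrary K\"ahler fibers.

\begin{lemma}\label{logV}
In the setting of Corollary \ref{vol}, we have $-\partial_t\partial_{\bar t}\log V\geq2\delta$.
\end{lemma}

\begin{proof}
For $n=1$ the function $V$ is constant, so let $n\geq2$. We omit the integral signs. Write $\alpha=\rho+a+\bar\rho$ with $\rho\in H^{2,0}$ and $a=\alpha_t$. Put $\beta:=\theta a$ and $\eta:=\theta\rho$. Splitting the equation $\nabla_t\alpha=0$ into types gives
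\[
\nabla_t\rho=\eta,\qquad\nabla_ta=\beta-\eta,\qquad\nabla_t\bar\rho=-\beta .
\]
Hence $\nabla_{\bar t}\rho=-\bar\beta$, and the $(1,1)$-component of $\nabla_t\nabla_{\bar t}\rho$ is $-\theta\bar\beta$. It follows that the $(1,1)$-component of $\nabla_t\nabla_{\bar t}a$ is $2\operatorname{Re}(\theta\bar\beta)$.

Applying $\theta$ to $\bar\beta\,a^{n-1}=0$, we get $(\theta\bar\beta)\,a^{n-1}=-(n-1)\,\beta\bar\beta\,a^{n-2}$. Thus $\partial_tV=-n\,\eta\,a^{n-1}$ and
\begin{align*}
\partial_t\partial_{\bar t}V&=n\,(\nabla_t\nabla_{\bar t}a)\,a^{n-1}+n(n-1)(\beta-\eta)(\bar\beta-\bar\eta)\,a^{n-2}\\
&=n(n-1)\big(\eta\bar\eta-\beta\bar\beta\big)a^{n-2}.
\end{align*}
Consequently,
\[
-\partial_t\partial_{\bar t}\log V=n(n-1)\frac{\beta\bar\beta\,a^{n-2}}V+\frac{n^2|\eta\,a^{n-1}|^2-n(n-1)V\,\eta\bar\eta\,a^{n-2}}{V^2}.
\]
The first term is at least $2\delta$. The second is non-negative, since the Hodge index theorem gives $V\,\eta\bar\eta\,a^{n-2}\leq|\eta\,a^{n-1}|^2$.
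\end{proof}

\section{Proof of Theorem \ref{OT}, Theorem \ref{MT} and Corollary \ref{vol}}

\noindent We use two known extension theorems. The first is the one-dimensional case of the theorem of Guan and Zhou, with gain function $c(x)=e^{-\nu x}$.

\begin{thm}[{\cite[Theorem 2.2]{GZ}}]\label{GZ}
Let $\Omega\subset\{|t-b|<\varrho\}$ be a domain containing $b$, and let $\nu\geq0$. Let $E$ be a holomorphic vector bundle on $\Omega$ with a smooth Hermitian metric of semi-positive curvature. For every $e\in E_b$ there is a holomorphic section $w$ of $E$ such that $w(b)=e$ and
\[
\int_\Omega|t-b|^{2\nu}|w|^2d\lambda\leq\frac{\pi\varrho^{2+2\nu}}{1+\nu}\,|e|^2 .
\]
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{HL}}]\label{HL}
For a proper submersion with connected K\"ahler fibers over a complex manifold $B$, the sheaf $p_*(mK_{\cX/B})$ is locally free and commutes with base change. If $B=\DD$, every section of $mK_X$ extends to $\cX$.
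\end{thm}

\subsection{Cyclic covers}
We work in the setting of Theorem \ref{OT}. As in \cite{Lev}, we pass to the cover
\[
\pi:\mathcal Z:=\{v\in L:v^N=\tau\}\to\cX ,
\]
which is \'etale of degree $N$ over $\{\tau\neq0\}$. Over this set, a section $U$ of $K_{\cX/\DD}+L$ gives a relative $n$-form $\pi^*U/v$. Conversely, a relative $n$-form $w$ gives a section $T(w):=\frac1N\pi_*(vw)$ of $K_{\cX/\DD}+L$, where $\pi_*$ is the sum over the sheets. We have $T(\pi^*U/v)=U$ and, integrating over the \'etale locus,
\begin{equation}\label{trace}
\int_{Z_t}\Big|\frac{\pi^*U}v\Big|^2=N\int_{X_t}|U|^2e^{-\varphi_L},\qquad
\int_{X_t}|T(w)|^2e^{-\varphi_L}\leq\frac1N\int_{Z_t}|w|^2 .
\end{equation}
The inequality is the Cauchy--Schwarz inequality on the sheets.

The function $e^{-\varphi_L}$ is locally bounded below by a positive constant. So a section which is holomorphic outside a proper analytic subset, and locally $L^2$ for this weight, extends holomorphically.

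\subsection{Moving off the central fiber}
The cover may degenerate at $t=0$. We therefore first move $u$ to nearby fibers, with no loss in the limit.

\begin{lemma}\label{local}
After a base change $t=\zeta^e$, the section $u$ has a holomorphic extension $U'$ to a neighborhood of $X$ such that
\[
\limsup_{\zeta\to0}\int_{X_\zeta}|U'|^2e^{-\varphi_L}\leq\int_X|u|^2e^{-\varphi_L}.
\]
\end{lemma}

\begin{proof}
We apply resolution of singularities and semistable reduction \cite{KKMS} to $\mathcal Z$ near $t=0$. After a base change, we get a manifold $\cY'$ which is projective over the new family and coincides with the cyclic cover over $\{\tau\neq0\}$. Its central fiber $Y'_0$ is a reduced divisor with simple normal crossings.

The components of $Y'_0$ are projective over $X$, hence K\"ahler. By mixed Hodge theory, the maps $H^i(Y'_0,\CC)\to H^i(Y'_0,\cO)$ are onto, cf. \cite[\S4]{GS}. Topological classes extend to a neighborhood of $Y'_0$. Hence so do all classes in $H^i(Y'_0,\cO)$, and the numbers $h^i(Y'_\zeta,\cO)$ are constant near $0$; this is the argument of \cite{DJ}. By Serre duality and Grauert's theorem, every section of the dualizing sheaf $\omega_{Y'_0}$ extends to a section of the relative canonical bundle near $Y'_0$.

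On the components of $Y'_0$ which dominate $X$, the form $\pi^*u/v$ is $L^2$, hence holomorphic. On the other components we take the zero form. Together these forms define a section of $\omega_{Y'_0}$. Let $w$ be an extension of it.

Choose local coordinates $z_0,\dots,z_n$ with $\zeta=z_0\cdots z_l$, and let $\widehat{dz_i}$ be the product of the $dz_j$ with $j\neq i$. As relative forms, $\widehat{dz_i}=\pm(\zeta/z_i)\,dz/d\zeta$ for $i\leq l$. In particular $\zeta\,dz/d\zeta=\pm z_0\widehat{dz_0}$. Thus $w$ is locally induced by a holomorphic $n$-form $\sum_{i\leq l}f_i\widehat{dz_i}$, whose restrictions to the components of $Y'_0$ are the given forms. The currents $[Y'_\zeta]$ converge to $[Y'_0]$. A partition of unity now gives
\[
\lim_{\zeta\to0}\int_{Y'_\zeta}|w|^2=N\int_X|u|^2e^{-\varphi_L}.
\]
By \eqref{trace}, the section $U':=T(w)$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{OT}}\label{proofOT}
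Fix $r<1$ and let $\DD_r$ be the disk of radius $r$. Let $\cY$ be a resolution of $\mathcal Z$ over $\DD_r$ by finitely many blow-ups, and denote again by $\pi$ the map to $\cX$. There is a nowhere dense analytic set $Q\subset p^{-1}(\DD_r)$ over whose complement $\pi$ is the \'etale cyclic cover.

After removing a discrete set from $\DD_r$, we obtain a domain $\Omega$ over which $q=p\circ\pi$ is a submersion and no component of a fiber $Y_t$ lies in $\pi^{-1}(Q)$. The fibers $Y_t$ are projective over $X_t$, hence K\"ahler. So Lemma \ref{cover} applies.

Let $b\in\Omega$ be close to $0$. We choose $\zeta$ with $\zeta^e=b$, and let $u_b$ be the section on $X_b$ given by $U'$. The form $\pi^*u_b/v$ is $L^2$ on $Y_b$, hence holomorphic. Theorem \ref{GZ}, with $\varrho=r+|b|$, extends it to a section $w$ of $q_*K_{\cY/\Omega}$. By \eqref{trace}, the section $U_b:=T(w)$ equals $u_b$ on $X_b$ and satisfies
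\begin{equation}\label{Ub}
\int_\Omega|t-b|^{2\nu}e^{-\phi}\Big(\int_{X_t}|U_b|^2e^{-\varphi_L}\Big)d\lambda\leq\frac{\pi(r+|b|)^{2+2\nu}}{1+\nu}\,e^{-\phi(b)}\int_{X_b}|u_b|^2e^{-\varphi_L}.
\end{equation}
It is locally $L^2$ over $\Omega$ by \eqref{trace}, and near the removed fibers by \eqref{Ub}. Hence $U_b$ is holomorphic on $p^{-1}(\DD_r)$.

We now let $r\to1$ and $b\to0$ along a sequence. If $l\geq\nu$ is an integer, then \eqref{Ub} and Lemma \ref{local} show that the sections $(t-b)^lU_b$ are locally uniformly bounded. By the maximum principle in the variable $t$, so are the $U_b$. Let $U$ be the limit of a subsequence. Since $u_b\to u$, we have $U|_X=u$. The estimate follows from \eqref{Ub}, Lemma \ref{local} and Fatou's lemma. \qed

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Let $\sigma\in H^0(X,mK_X)$ and $j\geq0$. We first show that $\sigma$ has an extension $S_j$ which satisfies \eqref{main}. We may assume $\sigma\neq0$. Put $\nu:=j/m$ and
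\[
M:=\frac{\pi\,e^{-\phi(0)}}{1+\nu}\int_X|\sigma|^{2/m},\qquad
I_R(F):=\int_{\DD_R}|t|^{2\nu}\|F\|_t\,e^{-\phi}d\lambda .
\]
For $R<1$, let $\iota_R$ be the infimum of $I_R(F)$ over all holomorphic extensions $F$ of $\sigma$ to $p^{-1}(\DD_R)$. It is finite by Theorem \ref{HL}.

Given such an $F$, we apply Theorem \ref{OT} over $\DD_R$ with
\[
L=(m-1)K_\cX,\qquad N=m,\qquad\tau=F^{m-1},\qquad u=\sigma .
\]
On $X$ we have $|u|^2e^{-\varphi_L}=|\sigma|^{2/m}$. We obtain an extension $G$ of $\sigma$ with
\[
\int_{\DD_R}|t|^{2\nu}e^{-\phi}\Big(\int_{X_t}\frac{|G|^2}{|F|^{2(m-1)/m}}\Big)d\lambda\leq R^{2+2\nu}M\leq M .
\]
H\"older's inequality gives $I_R(G)\leq M^{1/m}I_R(F)^{(m-1)/m}$. Taking the infimum over $F$, we find $\iota_R\leq M^{1/m}\iota_R^{(m-1)/m}$, hence $\iota_R\leq M$.

Choose extensions $F_R$ with $I_R(F_R)\leq M+1-R$. By the mean value inequality, the sections $t^jF_R$ are locally uniformly bounded as $R\to1$, and then so are the $F_R$. The limit $S_j$ of a subsequence extends $\sigma$. It satisfies $I_1(S_j)\leq M$ by Fatou's lemma, and this is \eqref{main}.

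Now let $s$ be a section of $\cF_k$. Suppose that $S_0,\dots,S_{j-1}$ have been found and that $s-\sum_{i<j}t^iS_i=t^js'$, where $s'$ is a section of $\cF_{k-j}$. We obtain $S_j$ by applying the above to $\sigma=s'|_X$, and we conclude by induction on $j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vol}]
Combine Lemma \ref{logV} with the case $k=0$ of Theorem \ref{MT}.
\end{proof}

\section{More results and applications}

\subsection{Sharpness}\label{sharp}
Let $n$ be even and let $T=\CC^n/\Lambda$ be a torus. On $T\times\CC$ we consider the complex structure whose holomorphic coordinates are $t$ and
\[
w_{2i-1}=z_{2i-1}+t\bar z_{2i},\qquad w_{2i}=z_{2i}-t\bar z_{2i-1}.
\]
This is the classical twistor family, and it extends over $\mathbb P^1$. Put $u:=dw_1\wedge\dots\wedge dw_n$. Since $|w|^2=(1+|t|^2)|z|^2$, we have
\begin{equation}\label{tw}
\|u^m\|_t=(1+|t|^2)^n\,\|u^m\|_0 .
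\end{equation}

Taking the $(0,1)$-parts of $d\bar z_{2i}$ and $-d\bar z_{2i-1}$ gives
\[
\theta(dw_{2i-1})=\frac{d\bar w_{2i}}{1+|t|^2},\qquad\theta(dw_{2i})=-\frac{d\bar w_{2i-1}}{1+|t|^2}.
\]
For $\omega=\sqrt{-1}\sum dw_i\wedge d\bar w_i$, the quotient in \eqref{delta} is therefore $\frac12|\theta\omega|^2_\omega=n(1+|t|^2)^{-2}$. By Theorem \ref{curv} and \eqref{tw}, no K\"ahler class gives a smaller value. Hence
\[
\delta(t)=\frac n{(1+|t|^2)^2}=\partial_t\partial_{\bar t}\phi,\qquad\phi:=n\log(1+|t|^2).
\]

The extensions of $u^m|_X$ are the sections $f(t)u^m$ with $f(0)=1$, and
\[
\int_\DD|t^jf|^{2/m}d\lambda\geq\frac{\pi m}{m+j}
\]
by subharmonicity. So \eqref{main} is an equality for $s=t^ju^m$ and this weight $\phi$. It fails for the weight $c\phi$ if $c<1$. Replacing $t$ by $Rt$ with $R$ large, we also see that without a weight it fails for any universal constant.

Finally, let $\alpha$ be the class of $\sqrt{-1}\sum dz_i\wedge d\bar z_i$. Its $(1,1)$-part on $X_t$ is $(1-|t|^2)(1+|t|^2)^{-2}\omega$, so
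\[
\frac{V(t)}{V(0)}=\Big(\frac{1-|t|^2}{1+|t|^2}\Big)^n,\qquad
\frac{V(t)^c\,\|u^m\|_t}{V(0)^c\,\|u^m\|_0}=1+n(1-2c)|t|^2+O(|t|^4).
\]
If $c<1/2$, the analogue of \eqref{sqrt} with $V^c$ thus fails for the family over a small disk, rescaled to $\DD$.

\subsection{Restriction to the Iitaka fibers}
Assume that $\kappa:=\kappa(X)\geq0$, and put $d:=n-\kappa$. By Theorem \ref{HL}, all fibers have Kodaira dimension $\kappa$. Let $W_t\subset X_t$ be the closure of a general fiber of the Iitaka fibration. Define
\[
\delta_I(t):=\inf_a\ \binom d2\,\frac{\int_{W_t}\theta a\wedge\ol{\theta a}\wedge a^{d-2}}{\int_{W_t}a^d},
\]
where $a$ runs over the K\"ahler classes of $X_t$, and put $\delta_I=0$ if $d\leq1$.

\begin{thm}\label{iit}
Theorems \ref{MT} and \ref{OT} hold for every smooth $\phi$ with $\partial_t\partial_{\bar t}\phi\geq\delta_I$. In particular they hold with $\phi=0$ if, for all $t$, the holomorphic $2$-forms of $X_t$ restrict to zero on $W_t$. This is the case when $\kappa\geq n-1$.
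\end{thm}

\begin{proof}
Admissibility was used only to get the conclusion of Lemma \ref{cover} for the family $q$ of subsection \ref{proofOT}. We prove this conclusion under the new hypothesis.

By Theorem \ref{HL}, there are pluricanonical sections on $\cX$ defining a meromorphic map $f:\cX\dashrightarrow\mathbb P^r$ whose restriction to $X$ has rank $\kappa$. Then $f|_{X_t}$ has rank $\kappa$ for all $t$ outside a discrete set, which we remove from $\Omega$. We choose $\cY$, enlarging $Q$ if necessary, so that $f\circ\pi$ is holomorphic.

Let $\ell$ be the pull-back to $\cY$ of the hyperplane class. On each component of $Y_t$ it is semi-positive, and $\ell^{\kappa+1}=0$. The class $\pi_*\ell^\kappa$ is a positive multiple of $[W_t]$. Moreover $\theta\ell=0$, because $\ell$ is flat and of type $(1,1)$.

We evaluate the quotient in \eqref{delta} on the K\"ahler class $\pi^*a+x\ell+\ep b$, where $x>0$ and $b$ is a K\"ahler class on the component. Letting first $\ep\to0$ and then $x\to\infty$, we obtain $0$ if $d\leq1$, and otherwise
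\[
\binom n2\binom{n-2}\kappa\binom n\kappa^{-1}\,\frac{\int_{W_t}\theta a\wedge\ol{\theta a}\wedge a^{d-2}}{\int_{W_t}a^d}.
\]
The numerical factor equals $\binom d2$. So the function \eqref{delta} of $q$ is at most $\delta_I$, and Theorem \ref{curv} applies.
\end{proof}

\subsection{Positivity of direct images}
Let $E_m:=p_*(mK_{\cX/\DD})$. For $\xi$ in the fiber of $E_m^*$ at $t$, put
\[
\|\xi\|_*:=\sup\big\{|\xi(s)|^{2/m}:\ \|s\|_t\leq1\big\}.
\]
This is a continuous function on $E_m^*$. The passage from optimal extension to positivity is the one found in \cite{GZ}, see also \cite{HPS}.

\begin{cor}\label{psh}
If $\phi$ is admissible and $\xi$ is a local holomorphic section of $E_m^*$, then $\log\|\xi\|_*+\phi$ is subharmonic.
\end{cor}

\begin{proof}
We check the mean value inequality on a small disk, which we rescale to $\DD$. We may assume $\xi(0)\neq0$. Choose $s$ with $\|s\|_0=1$ and $|\xi(s)|^{2/m}=\|\xi(0)\|_*$, and let $S$ be the extension given by Theorem \ref{MT}. Then
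\[
\log\|\xi\|_*+\phi\geq\frac2m\log|\xi(S)|-\log\big(\|S\|_t\,e^{-\phi}\big)
\]
almost everywhere. The mean value of the first term on the right is at least $\log\|\xi(0)\|_*$, since $\xi(S)$ is holomorphic. The mean value of $-\log(\|S\|_te^{-\phi})$ is at least $\phi(0)$, by Jensen's inequality and \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Now let $E_m=p_*(mK_{\cX/C})$, and let $P_m$ be its rank. Let $H$ be a quotient line bundle of $E_m$. The function $\|\xi\|_*^m$ is the square of a continuous Hermitian norm on $H^*\subset E_m^*$. By Corollary \ref{psh}, we have $\deg H\geq-\frac m\pi\int_C\mu$ for every smooth $2$-form $\mu\geq\delta\,d\lambda$. As $\delta$ is upper semi-continuous, it follows that $\deg H\geq-m\Delta$.

The same holds after any finite base change, which multiplies $\Delta$ by its degree. Hence the class $\cO(1)+m\Delta\,[\text{fiber}]$ is nef on $\mathbb P(E_m)$. Its top self-intersection, which is $\deg E_m+m\Delta P_m$, is therefore non-negative.

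By the Riemann--Roch theorem,
\[
h^0(\cX,mK_\cX)=h^0(C,E_m\otimes mK_C)\geq P_m\big(m(2g-2-\Delta)+1-g\big).
\]
If $\Delta<2g-2$, this gives $\kappa(\cX)\geq\kappa(X)+1$. The opposite inequality is the easy addition formula.

For the last assertion we use Calabi's example \cite{Cal}. Take the twistor family over $\mathbb P^1$ with $n=2$. By subsection \ref{sharp}, it has $\Delta=2$, and its relative canonical bundle is the pull-back of $\cO(-2)$. Pull the family back by the double cover $C\to\mathbb P^1$, where $C$ is hyperelliptic of genus $3$. Then $\Delta=4=2g-2$. Since $K_C$ is the pull-back of $\cO(2)$, the bundle $K_\cX$ is trivial, and $\kappa(\cX)=\kappa(X)=0$.
\end{proof}

\end{document}
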